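\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\BBE}{\mathbb{E}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Ave}{\mathbf{A}}
\newcommand{\Har}{\mathbf{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tc}{\tilde c}
\newcommand{\ts}{\tilde s}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Beta}{Beta}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Matrix Harmonic Means and a Wishart Coupling\\
Behind High-Dimensional Shrinkage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A covariance matrix can be estimated by splitting $T$ observations in
dimension $p$ into $N$ equal groups and taking the harmonic mean of the $N$
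sample covariances. For standard Gaussian data with $p$ proportional to $T$,
Lodhia, Levin and Levina showed that the limiting operator norm error of this
estimator is smallest at $N=2$, and is then below that of the usual sample
covariance. Their argument rests on strong asymptotic freeness. We give a short
proof that uses no free probability. We show that the harmonic mean is within
$o(1)$, in operator norm, of a rescaled sample covariance matrix of
$T-(N-1)p$ observations. Its limiting spectrum and error can then be read off
from the Mar\v{c}enko-Pastur law. The proof treats real and complex data
together and needs no rate of convergence for $p/T$. The same coupling explains
why the harmonic mean is worse at recovering a spiked eigenvector.
\end{abstract}

\section{Introduction} \label{sec:intro}

When several covariance matrices are available from one population, the usual
way to combine them is to average them. In high dimensions this is not always
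the best choice. Lodhia \cite{Lod} found the limiting spectrum of the harmonic
mean of independent complex Wishart matrices, and observed that it can be closer
to the population covariance, in operator norm, than the arithmetic mean.
Lodhia, Levin and Levina \cite{LLL} extended this to real data and recast it as
a theorem on data splitting: among all splits of a sample into equal parts, the
split into two gives the best harmonic mean, and this mean beats the sample
covariance of the pooled data.

The hard part of that theorem is to locate the extreme eigenvalues of a rational
function of several random matrices. The proof in \cite{Lod,LLL} approximates
the harmonic mean by non-commutative polynomials, applies strong asymptotic
freeness to these polynomials, and computes the limit law by free convolution.
Strong asymptotic freeness is a deep input. It is taken from \cite{CDM} for
complex data, and is deduced from \cite{FSW} by a block matrix construction for
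real data. More economical routes to strong convergence \cite{CGTV} and to the
spectral edges of matrix-valued GUE sums \cite{CY} have since been found, but we
know of no earlier proof of this theorem that avoids free probability.

In this paper we show that the harmonic mean is, up to a vanishing error, a
single Wishart matrix. For two groups the idea is as follows. Write the two
Wishart matrices as $S^{1/2}BS^{1/2}$ and $S^{1/2}(\Id-B)S^{1/2}$, where $S$ is
their sum and $B$ is a multivariate Beta matrix independent of $S$. Their
harmonic mean is then a multiple of $S^{1/2}\,4B(\Id-B)\,S^{1/2}$. The
eigenvalues of $4B(\Id-B)$ turn out to be uniformly close to those of another
multivariate Beta matrix $B'$, and $S^{1/2}B'S^{1/2}$ is exactly Wishart. A
weighted form of this step handles any number of groups by induction. Thus we
only ever study the spectrum of one matrix at a time. The one estimate needed to
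exclude outlying eigenvalues is a row sum bound for a bidiagonal matrix.

Our tools are classical. The factorization through $B$ is standard in
multivariate analysis \cite{OR}, and the multivariate Beta law already appears
in \cite[Section 4]{LLL}, where it serves to compute a conditional expectation.
The limiting spectrum of $B$ is due to Wachter \cite{Wac}. We rederive what we
need of it from the bidiagonal model of \cite{ES,KN}, by the method of Trotter
\cite{Tro} and Silverstein \cite{Sil}. Dette and Nagel \cite{DN} applied that
method to this ensemble, and the description of such limits as mixtures of
arcsine laws can be found in \cite{KVA}. At the level of limit laws, our
coupling reflects the known fact that reciprocals of Mar\v{c}enko-Pastur
variables have free gamma laws, which form free convolution semigroups (see
\cite{SU} and its references); we do not use this fact. The scalar identity
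\eqref{eqn:square} below is familiar from the theory of inverse Gaussian samples
\cite{Twe}. What we believe to be new is the coupling and the proof it gives.

Section~\ref{sec:setup} fixes the model and states the classical results we
quote. Section~\ref{sec:datasplit} states the coupling and deduces the theorem
of \cite{LLL} from it. Section~\ref{sec:coupling} constructs the coupling.
Section~\ref{sec:vector} applies it to the spiked model, and
Section~\ref{sec:discussion} comments on its scope. Two elementary lemmas are
proved in the Appendix.

\section{Problem Setup} \label{sec:setup}

We write $\Id$ for the identity, $\|M\|$ for the operator norm, and
$\lambda_1(M)\ge\dots\ge\lambda_p(M)$ for the eigenvalues of a self-adjoint
$p\times p$ matrix. Its spectral measure is
$p^{-1}\sum_j\delta_{\lambda_j(M)}$. Set $\beta=1$ for real data and $\beta=2$
for complex data. A random matrix is \emph{invariant} if its law is unchanged by
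orthogonal ($\beta=1$) or unitary ($\beta=2$) conjugation. The law of an
invariant matrix is determined by the law of its eigenvalues. All limits are
taken as $p\to\infty$. We assume nothing about the dependence between different
values of $p$, and we enlarge the probability space when auxiliary variables are
needed.

It is convenient to index Wishart matrices by the number of observations in
excess of $p$.

\begin{definition}[Wishart Matrix]
For an integer $m\ge0$, let $\cW(m)$ be the law of $XX^*$, where $X$ is a
$p\times(p+m)$ matrix of independent standard real or complex Gaussians. Its
density on positive definite matrices is proportional to
$\det(S)^{\beta(m+1)/2-1}\exp(-\beta\Tr S/2)$.
\end{definition}

The sum of independent $\cW(a)$ and $\cW(b)$ matrices has law $\cW(a+b+p)$.

\begin{definition}[Multivariate Beta Matrix]
For integers $a,b\ge0$, let $\cB(a,b)$ be the invariant law on
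$\{0\prec B\prec\Id\}$ with density proportional to
$\det(B)^{\beta(a+1)/2-1}\det(\Id-B)^{\beta(b+1)/2-1}$.
\end{definition}

Split $T=Nn$ independent standard Gaussian vectors into $N$ groups of size $n$.
The sample covariances of the groups are $W_i=S_i/n$, where $S_1,\dots,S_N$ are
independent with law $\cW(n-p)$. Their arithmetic and harmonic means are
\[
\Ave:=\frac1N\sum_{i=1}^N W_i,\qquad
\Har:=N\Big(\sum_{i=1}^N W_i^{-1}\Big)^{-1}.
\]
We assume throughout that
\begin{equation}\label{eqn:regime}
N\ge2\text{ is fixed},\qquad n\ge p,\qquad p/T\to\Gamma\in(0,1/N].
\end{equation}

\begin{remark}
The hypotheses in \cite{LLL} are $\Gamma\in(0,1/2)$,
$2\le N\le\lfloor\Gamma^{-1}\rfloor$ and $|p/T-\Gamma|=O(p^{-2})$. They imply
\eqref{eqn:regime} for large $p$. This is clear if $N\Gamma<1$. If $N\Gamma=1$,
they give $|p-n|=O(1/p)$, so that eventually $n=p$.
\end{remark}

We quote three classical results. The first is the only limit theorem for random
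matrices used in the proofs of Theorems~\ref{thm:coupling}
and~\ref{thm:datasplit}; see \cite[Chapters 3 and 5]{BS}.

\begin{proposition}[Mar\v{c}enko-Pastur law]\label{prop:mp}
Let $S\sim\cW(m)$, and suppose that $p/L\to\gamma>0$ and
$(p+m)/L\to\delta<\infty$. Put $e_\pm=(\sqrt\delta\pm\sqrt\gamma)^2$. Almost
surely, $\lambda_1(S/L)\to e_+$, $\lambda_p(S/L)\to e_-$, and the spectral
measure of $S/L$ converges weakly to the law with density
\[
\frac{\sqrt{(e_+-x)(x-e_-)}}{2\pi\gamma x}\,\mathbf{1}_{[e_-,e_+]}(x).
\]
\end{proposition}

Singular values are Lipschitz functions of the matrix entries. So, by Gaussian
concentration and the Borel-Cantelli lemma, these limits hold whatever the
dependence across $p$. The other two results are exact identities in
distribution.

\begin{proposition}[\cite{OR,Kha}]\label{prop:beta}
Let $S_1\sim\cW(a)$ and $S_2\sim\cW(b)$ be independent, and let $S=S_1+S_2$.
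Then $B=S^{-1/2}S_1S^{-1/2}$ has law $\cB(a,b)$ and is independent of $S$.
Consequently, if $B'\sim\cB(a,b)$ and $S\sim\cW(a+b+p)$ are independent, then
$S^{1/2}B'S^{1/2}\sim\cW(a)$.
\end{proposition}

Indeed, the Jacobian of $B\mapsto S^{1/2}BS^{1/2}$ is a power of $\det S$, so
the joint density of $(S,B)$ factors.

\begin{proposition}[\cite{ES,KN}; see also {\cite[Section 2.1]{HM}}]
\label{prop:bidiag}
Take independent nonnegative variables $c_1,\dots,c_p,\tc_1,\dots,\tc_{p-1}$
with
\[
c_k^2\sim\Beta\big(\tfrac\beta2(a+k),\tfrac\beta2(b+k)\big),\qquad
\tc_k^2\sim\Beta\big(\tfrac\beta2k,\tfrac\beta2(a+b+k+1)\big).
\]
Put $s_k=(1-c_k^2)^{1/2}$, $\ts_k=(1-\tc_k^2)^{1/2}$ for $k<p$, and $\ts_p=1$.
Let $Z$ be the lower bidiagonal matrix with $Z_{kk}=c_k\ts_k$ and
$Z_{k+1,k}=s_{k+1}\tc_k$. Then the eigenvalues of $ZZ^\top$ have the same joint
law as those of a $\cB(a,b)$ matrix.
\end{proposition}

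\section{Operator Norm Error of the Harmonic Mean} \label{sec:datasplit}

The following coupling, proved in Section~\ref{sec:coupling}, says that each
group after the first costs the harmonic mean $p$ observations.

\begin{theorem}\label{thm:coupling}
Under \eqref{eqn:regime}, there is a Wishart matrix $R\sim\cW(T-Np)$, that is,
one formed from $T-(N-1)p$ observations, such that
\[
\|\Har-R/T\|\to0\quad\text{a.s.}
\]
\end{theorem}

It yields at once Proposition 2 and Theorem 1 of \cite{LLL}, which we state
together.

\begin{theorem}\label{thm:datasplit}
Assume \eqref{eqn:regime}, and let
\[
E_\pm:=1-(N-2)\Gamma\pm2\sqrt\Gamma\sqrt{1-(N-1)\Gamma}.
\]
Almost surely, the spectral measure of $\Har$ converges weakly to the law with
density
\[
\frac{\sqrt{(E_+-x)(x-E_-)}}{2\pi\Gamma x}\,\mathbf{1}_{[E_-,E_+]}(x),
\]
the extreme eigenvalues of $\Har$ converge to $E_\pm$, and
\[
\|\Har-\Id\|\to(N-2)\Gamma+2\sqrt\Gamma\sqrt{1-(N-1)\Gamma}.
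\]
For fixed $\Gamma$, this limit is strictly increasing in $N$ on the range
$2\le N\le\lfloor\Gamma^{-1}\rfloor$. At the minimizer $N=2$, almost surely
\[
\lim\|\Har-\Id\|=2\sqrt\Gamma\sqrt{1-\Gamma}
<\Gamma+2\sqrt\Gamma=\lim\|\Ave-\Id\|.
\]
\end{theorem}

\begin{proof}
Let $\delta=1-(N-1)\Gamma$, so that $\delta\ge\Gamma$ and
$E_\pm=(\sqrt\delta\pm\sqrt\Gamma)^2$. Proposition~\ref{prop:mp} with $L=T$
gives the stated limits for the spectral measure and the extreme eigenvalues of
$R/T$. By Theorem~\ref{thm:coupling} and Weyl's inequality, they also hold for
$\Har$. The midpoint of $[E_-,E_+]$ is $1-(N-2)\Gamma\le1$, and therefore
\[
\|\Har-\Id\|\to1-E_-=1-\big(\sqrt\delta-\sqrt\Gamma\big)^2 .
\]
As $N$ increases, $\delta$ decreases while staying at least $\Gamma$, so this
limit strictly increases. Finally, $T\Ave\sim\cW(T-p)$, and
Proposition~\ref{prop:mp} gives $\|\Ave-\Id\|\to(1+\sqrt\Gamma)^2-1$.
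\end{proof}

\section{Coupling the Harmonic Mean with a Wishart Matrix} \label{sec:coupling}

We will add one group at a time, using the weighted harmonic sum
\begin{equation}\label{eqn:h}
h_\alpha(P,Q):=\big(\alpha^2P^{-1}+(1-\alpha)^2Q^{-1}\big)^{-1}
=Q\big(\alpha^2Q+(1-\alpha)^2P\big)^{-1}P,\qquad0<\alpha<1.
\end{equation}
Its scalar form $h_\alpha(x,1-x)$ is
\[
f_\alpha(x):=\frac{x(1-x)}{D(x)},\qquad D(x):=\alpha^2(1-x)+(1-\alpha)^2x .
\]
We allow $\alpha\in\{0,1\}$ here, with $f_0(x)=1-x$ and $f_1(x)=x$. Since
\begin{equation}\label{eqn:square}
D(x)-x(1-x)=(x-\alpha)^2,
\end{equation}
each $f_\alpha$ is a continuous map of $[0,1]$ into itself.

The \emph{arcsine law} on $[u,v]$ is the law of
$\frac{u+v}2+\frac{v-u}2\cos\phi$ with $\phi$ uniform on $[0,2\pi]$. For
$\mu\ge0$ and $0<t\le1$, put $\rho(t)=\mu/(\mu+2t)$. Let $\nu_\mu$ be the
average over $t\in(0,1]$ of the arcsine laws on $[\rho(t)^2,1]$. This measure
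has no atoms, and its support is the interval $[\rho(1)^2,1]$. The point of the
next lemma is that its conclusion does not depend on $\alpha$.

\begin{lemma}\label{lem:spectrum}
Let $0\le\alpha\le1$ and $\mu\ge0$. Let $B\sim\cB(a,b)$, where
$a/p\to\alpha\mu$ and $b/p\to(1-\alpha)\mu$. Almost surely, the spectral measure
of $f_\alpha(B)$ converges weakly to $\nu_\mu$, and
$\liminf\lambda_p(f_\alpha(B))\ge\rho(1)^2$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:bidiag}, we may take $ZZ^\top$ to have the same
eigenvalues as $B$. Define positive functions of $t\in(0,1]$ by
\[
c^2=\frac{\alpha\mu+t}{\mu+2t},\qquad s^2=1-c^2,\qquad
\tc^2=\frac{t}{\mu+2t},\qquad \ts^2=1-\tc^2 .
\]
A $\Beta(u,v)$ variable is farther than $\epsilon$ from its mean with
probability at most $2e^{-2(u+v)\epsilon^2}$ \cite{MA}. By the Borel-Cantelli
lemma, almost surely
\begin{equation}\label{eqn:entries}
c_k=c(k/p)+o(1)\quad(k\le p),\qquad \tc_k=\tc(k/p)+o(1)\quad(k<p),
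\end{equation}
and likewise for $s_k$ and $\ts_k$, uniformly over $k\ge\eta p$ for each
$\eta>0$. If $\mu>0$, then \eqref{eqn:entries} is uniform over all $k$, and the
four functions extend continuously to $t=0$. The rest of the proof is
deterministic.

Put $x_\pm(t)=(c\ts\pm s\tc)^2$, so that $1-x_\pm=(s\ts\mp c\tc)^2$. Then
\[
x_+x_-=(c^2-\tc^2)^2=\alpha^2\rho^2,\qquad
(1-x_+)(1-x_-)=(s^2-\tc^2)^2=(1-\alpha)^2\rho^2 .
\]
Two monic quadratics that agree at $0$ and $1$ are equal, so
\begin{equation}\label{eqn:quadratic}
(x-x_-)(x-x_+)=\rho^2D(x)-x(1-x).
\end{equation}
Hence $[x_-(t),x_+(t)]=\{x\in[0,1]:f_\alpha(x)\ge\rho(t)^2\}$. In particular,
$x_+(t)\le x_+(1)$.

\emph{The spectral measure.} Fix an integer $r\ge1$ and $\eta>0$, and let
$\eta p\le k\le(1-\eta)p$. The $k$th diagonal entry of $(ZZ^\top)^r$ is a fixed
polynomial in the entries of $Z$ near $(k,k)$. By \eqref{eqn:entries}, these
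entries are $c\ts+o(1)$ on the diagonal and $s\tc+o(1)$ below it, with the
functions evaluated at $t=k/p$. Comparing with the doubly infinite bidiagonal
matrix that has these constant entries, we get
\[
\big((ZZ^\top)^r\big)_{kk}
=\frac1{2\pi}\int_0^{2\pi}\big|c\ts+s\tc\,e^{i\phi}\big|^{2r}\,d\phi+o(1)
\]
uniformly in $k$. The main term is the $r$th moment of the arcsine law on
$[x_-(t),x_+(t)]$. All the other diagonal entries lie in $[0,1]$. Averaging over
$k$ and then letting $\eta\to0$ shows that the spectral measure of $B$ converges
to the average over $t$ of these arcsine laws. By \eqref{eqn:quadratic} and
Lemma~\ref{lem:arcsine}, $f_\alpha$ carries this average to $\nu_\mu$.

\emph{The smallest eigenvalue.} If $\mu=0$, then $\rho(1)=0$ and there is
nothing to prove. Let $\mu>0$, and put $\sigma=\sqrt{x_+(1)}$,
$\mathbf{1}=(1,\dots,1)^\top$ and $w=(1,\dots,1,\ts(1))^\top$. We claim that,
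entrywise,
\begin{equation}\label{eqn:rowsum}
Zw\le(\sigma+o(1))\mathbf{1},\qquad Z^\top\mathbf{1}\le(\sigma+o(1))w .
\end{equation}
By \eqref{eqn:entries}, the $k$th entry of $Zw$, and for $k<p$ that of
$Z^\top\mathbf{1}$, is at most $\sqrt{x_+(k/p)}+o(1)\le\sigma+o(1)$. The last
entry of $Z^\top\mathbf{1}$ is $c(1)+o(1)$. Since $c\le\ts$ and $\tc\le s$, at
$t=1$ we have
\[
c=c\ts^2+c\tc^2\le c\ts^2+\ts s\tc=\sigma\ts ,
\]
which proves \eqref{eqn:rowsum}. Thus $Z^\top Zw\le(\sigma+o(1))^2w$. The matrix
$Z^\top Z$ has nonnegative entries. Conjugating it by $\operatorname{diag}(w)$
and bounding the spectral radius by the largest row sum gives
$\lambda_1(B)\le x_+(1)+o(1)$.

Now apply this bound to $\Id-B\sim\cB(b,a)$, which exchanges $c$ and $s$. It
gives $1-\lambda_p(B)\le(s\ts+c\tc)^2+o(1)=1-x_-(1)+o(1)$. So every eigenvalue
of $B$ is within $o(1)$ of $[x_-(1),x_+(1)]$, where $f_\alpha\ge\rho(1)^2$.
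\end{proof}

We can now merge two Wishart matrices into one.

\begin{lemma}\label{lem:two}
Let $0<\alpha<1$ and $\mu\ge0$. Let $P\sim\cW(a)$ and $Q\sim\cW(b)$ be
independent, where $a/p\to\alpha\mu$ and $b/p\to(1-\alpha)\mu$. There is a
matrix $R\sim\cW(a+b)$, built from $P$, $Q$ and an independent auxiliary
variable, such that $\|h_\alpha(P,Q)-R\|=o(p)$ almost surely.
\end{lemma}

\begin{proof}
Let $S=P+Q$ and $B=S^{-1/2}PS^{-1/2}$. Then $Q=S^{1/2}(\Id-B)S^{1/2}$, so
\[
h_\alpha(P,Q)=S^{1/2}f_\alpha(B)S^{1/2}.
\]
By Proposition~\ref{prop:beta}, $B\sim\cB(a,b)$ is independent of $S$. Draw
$B_0\sim\cB(a+b,0)$ independently of everything else. Apply
Lemma~\ref{lem:spectrum} to $B$, and also to $B_0$ with $\alpha=1$. The spectral
measures of $f_\alpha(B)$ and of $f_1(B_0)=B_0$ have the same limit $\nu_\mu$,
and all their eigenvalues are within $o(1)$ of its support. By
Lemma~\ref{lem:match},
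\[
\epsilon_p:=\max_j\big|\lambda_j(f_\alpha(B))-\lambda_j(B_0)\big|\to0
\quad\text{a.s.}
\]
The eigenvalues of $f_\alpha(B)$ are almost surely distinct, because $B$ has a
density and $f_\alpha$ is at most two-to-one. Let $\Pi_j$ be the projection onto
the $j$th eigenvector of $f_\alpha(B)$, and set
\[
B':=\sum_{j=1}^p\lambda_j(B_0)\,\Pi_j,\qquad R:=S^{1/2}B'S^{1/2}.
\]
Conjugating $B$ conjugates $B'$, so $B'$ is invariant. It has the eigenvalues of
$B_0$, so $B'\sim\cB(a+b,0)$. It is a function of $(B,B_0)$, so it is
independent of $S\sim\cW(a+b+p)$. Proposition~\ref{prop:beta} now gives
$R\sim\cW(a+b)$. Finally, $\|h_\alpha(P,Q)-R\|\le\|S\|\epsilon_p$, and
$\|S\|=O(p)$ almost surely by Proposition~\ref{prop:mp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Let $m=n-p$, so that $m/p\to(N\Gamma)^{-1}-1\ge0$, and put
\[
K_j:=j^2\big(S_1^{-1}+\dots+S_j^{-1}\big)^{-1}.
\]
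Then $\Har=K_N/T$, and $K_j=h_\alpha(K_{j-1},S_j)$ with $\alpha=(j-1)/j$. We
construct by induction matrices $R_j\sim\cW(jm)$, depending only on
$S_1,\dots,S_j$ and on auxiliary variables independent of the data, such that
$\|K_j-R_j\|=o(p)$ almost surely. The theorem follows with $R=R_N$.

Take $R_1=S_1$. Given $R_{j-1}$, Lemma~\ref{lem:two} applies to the independent
pair $(R_{j-1},S_j)$ with $\alpha=(j-1)/j$. It gives $R_j\sim\cW(jm)$ with
$\|h_\alpha(R_{j-1},S_j)-R_j\|=o(p)$. It remains to replace $R_{j-1}$ by
$K_{j-1}$ inside $h_\alpha$. Put $P=R_{j-1}/p$ and $Q=S_j/p$. By
Proposition~\ref{prop:mp}, $\|P\|$ and $\|Q\|$ are almost surely bounded. So is
$\|(P+Q)^{-1}\|$, because $R_{j-1}+S_j$ is a Wishart matrix formed from at least
$2p$ observations. As $\alpha^2Q+(1-\alpha)^2P\succeq j^{-2}(P+Q)$, all three
factors in the last expression of \eqref{eqn:h} are bounded. Changing $P$ by
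$o(1)$ in norm therefore changes $h_\alpha(P,Q)$ by $o(1)$. By homogeneity,
$\|K_j-h_\alpha(R_{j-1},S_j)\|=o(p)$, which completes the induction.
\end{proof}

\section{Eigenvector Recovery} \label{sec:vector}

The proof of the main theorem is now complete, and this section records a
by-product. For data with covariance $\Sigma$, the harmonic mean is
$\Har_\Sigma=\Sigma^{1/2}\Har\Sigma^{1/2}$. Let $\delta=1-(N-1)\Gamma$. If
$\|\Sigma\|$ is bounded, Theorem~\ref{thm:coupling} gives
\begin{equation}\label{eqn:sigma}
\|\Har_\Sigma-\delta\hat\Sigma\|\to0\quad\text{a.s.},\qquad
\hat\Sigma:=\frac{\Sigma^{1/2}R\,\Sigma^{1/2}}{T-(N-1)p}.
\end{equation}
Here $\hat\Sigma$ is an ordinary sample covariance matrix, with limiting aspect
ratio $\Gamma/\delta$ in place of $\Gamma$. The case $N=2$ of the following
consequence is Theorem 4 of \cite{LLL}.

\begin{corollary}
Assume \eqref{eqn:regime}. Let $\Sigma=\Id+\theta vv^*$, where $\theta>0$ and
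$\|v\|=1$, and let $u$ be a unit leading eigenvector of $\Har_\Sigma$. If
$\theta>\sqrt{\Gamma/\delta}$, then almost surely
\[
\lambda_1(\Har_\Sigma)\to(1+\theta)\Big(\delta+\frac\Gamma\theta\Big),\qquad
|\langle u,v\rangle|^2\to
\frac{\delta\theta^2-\Gamma}{\theta(\delta\theta+\Gamma)} .
\]
Otherwise the two limits are $E_+$ and $0$.
\end{corollary}

\begin{proof}
For a sample covariance matrix with this $\Sigma$ and limiting aspect ratio
$y\in(0,1]$, the largest eigenvalue converges almost surely to
$(1+\theta)(1+y/\theta)$ if $\theta>\sqrt y$, and to $(1+\sqrt y)^2$ otherwise
\cite{BaS}. As before, Gaussian concentration makes the dependence across $p$
irrelevant. Taking $y=\Gamma/\delta$ in \eqref{eqn:sigma} gives the stated limit
of $\lambda_1(\Har_\Sigma)$, which we call $\ell(\theta)$. The function $\ell$
is continuously differentiable on $(0,\infty)$.

For the eigenvector we use a standard convexity argument, as in \cite{BCSV}. The
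function
\[
g(\theta):=\lambda_1(\Har_\Sigma)
=\lambda_1\big(\Har+\theta\,\Har^{1/2}vv^*\Har^{1/2}\big)
\]
is convex in $\theta$. The matrix on the right has the unit leading eigenvector
$\xi=\Har^{1/2}\Sigma^{1/2}u/\sqrt{g(\theta)}$. Hence
$|v^*\Har^{1/2}\xi|^2=g(\theta)|\langle u,v\rangle|^2/(1+\theta)$ is a
subgradient of $g$ at $\theta$. Almost surely, $g$ converges to $\ell$ at
$\theta$ and at every positive rational, so these subgradients converge to
$\ell'(\theta)$. Thus
$|\langle u,v\rangle|^2\to(1+\theta)\ell'(\theta)/\ell(\theta)$, as claimed.
\end{proof}

\section{Discussion} \label{sec:discussion}

Equation \eqref{eqn:sigma} accounts for the two effects that \cite{LLL} found to
be at odds. Asymptotically, the harmonic mean behaves as if $(N-1)p$
observations had been discarded and the resulting sample covariance multiplied
by $\delta$. For $N=2$ and $\Sigma=\Id$, the factor $\delta$ centers the
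limiting support at $1$, which lowers the operator norm error. Rescaling does
nothing for eigenvectors, which only suffer from the smaller sample.

The argument is specific to Gaussian data, since it relies on
Propositions~\ref{prop:beta} and~\ref{prop:bidiag}. It also needs the weights in
$h_\alpha$ to match the excess sample sizes $a$ and $b$. It therefore does not
cover the unweighted harmonic mean of groups of different sizes, a case that is
also outside the theorem of \cite{LLL}.

\appendix
\section{Technical Results}

\begin{lemma}\label{lem:arcsine}
Let $0\le\alpha\le1$ and $0\le\rho<1$, and let $0\le x_-<x_+\le1$ satisfy
\eqref{eqn:quadratic}. If $X$ has the arcsine law on $[x_-,x_+]$, then
$f_\alpha(X)$ has the arcsine law on $[\rho^2,1]$.
\end{lemma}

\begin{proof}
If $\alpha\in\{0,1\}$, then $f_\alpha$ maps $[x_-,x_+]$ affinely onto
$[\rho^2,1]$. So let $0<\alpha<1$. We use the elementary integral
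\begin{equation}\label{eqn:stieltjes}
\BBE\frac1{|X-y|}=\frac1{\sqrt{(y-x_-)(y-x_+)}},\qquad y\notin[x_-,x_+].
\end{equation}
Fix $z<0$. The monic quadratic $zD(x)-x(1-x)$ is negative at $0$ and at $1$, so
it has roots $y_1<0$ and $y_2>1$. Since $D$ is affine,
\[
\frac1{f_\alpha(x)-z}=\frac{D(x)}{(x-y_1)(y_2-x)}
=\frac1{y_2-y_1}\bigg(\frac{D(y_1)}{x-y_1}+\frac{D(y_2)}{y_2-x}\bigg).
\]
At each root, \eqref{eqn:quadratic} and \eqref{eqn:square} give
\[
(y_j-x_-)(y_j-x_+)=(\rho^2-z)D(y_j),\qquad (y_j-\alpha)^2=(1-z)D(y_j).
\]
Hence, by \eqref{eqn:stieltjes},
\[
\BBE\frac1{f_\alpha(X)-z}
=\frac{\sqrt{D(y_1)}+\sqrt{D(y_2)}}{(y_2-y_1)\sqrt{\rho^2-z}}
=\frac{(\alpha-y_1)+(y_2-\alpha)}{(y_2-y_1)\sqrt{(\rho^2-z)(1-z)}}
=\frac1{\sqrt{(\rho^2-z)(1-z)}} .
\]
This is the Stieltjes transform of the arcsine law on $[\rho^2,1]$, and its
values for $z<0$ determine a law on $[0,1]$.
\end{proof}

\begin{lemma}\label{lem:match}
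Let $\nu$ be a probability measure without atoms whose support is a compact
interval $J$. Let $M$ and $M'$ be sequences of self-adjoint $p\times p$ matrices
whose spectral measures converge weakly to $\nu$ and whose eigenvalues are all
within $o(1)$ of $J$. Then $\max_j|\lambda_j(M)-\lambda_j(M')|\to0$.
\end{lemma}

\begin{proof}
If not, then along a subsequence there are indices $j=j(p)$ for which
$\lambda_j(M)\to x$ and $\lambda_j(M')\to x'$, with $x\ne x'$ in $J$. Say
$x<u<v<x'$. Eventually $M$ has fewer than $j$ eigenvalues in $[u,\infty)$, while
$M'$ has at least $j$ in $[v,\infty)$. In the limit,
$\nu[u,\infty)\le\nu[v,\infty)$. This contradicts $\nu(u,v)>0$.
\end{proof}

\end{document}
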